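\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pos}{\trianglerighteq}

\title{Negative Dominance, Independence,\\ and Optimal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Negative Dominance allows a strict preference between lotteries only if there is a corresponding strict preference between two of their outcomes. \citet{lederman} showed that it conflicts with Independence for an agent who has incomplete preferences over two goods and is risk neutral in each. This paper shows that, with risk neutrality in just one good, the conflict is replaced by a representation theorem. Given standard background axioms, Negative Dominance holds exactly when one lottery is weakly preferred to another if and only if their outcomes can be matched so that expected willingness to pay is nonnegative. Preferences over outcomes then determine preferences over lotteries uniquely, and Independence can be derived instead of assumed. A second theorem locates the exact boundary between possibility and impossibility for any number of goods, as an inequality between imprecision about exchange rates and imprecision about risk.
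\end{abstract}

\section{Introduction}

An agent with incomplete preferences finds some outcomes incomparable: she prefers neither, and she is not indifferent. How should she rank lotteries over them? The usual answer descends from \citet{aumann}, and was given its modern form by \citet{shapley} and \citet{dmo}. It keeps the Independence axiom and trades the single utility function of the orthodox theory for a set of them. One lottery is weakly preferred to another when every function in the set gives it at least as high an expectation.

\citet{lederman} identified an unwelcome feature of this answer. It can make the agent strictly prefer a lottery to the status quo when she prefers none of its outcomes to the status quo. His axiom of Negative Dominance forbids such preferences. He proved that an agent who leaves tradeoffs between two goods open, and who is risk neutral in each good, cannot satisfy both this axiom and Independence. He went on to show that a theory without Independence is consistent. But he noted three things that this theory lacked: a simple functional form, axioms which do not mention the structure of the outcomes, and a single idea behind its various principles. The question of what a satisfactory theory with Negative Dominance would look like was left open.

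In this paper I give a theory which has all three features and which keeps Independence. I show that it is the only possible theory for an agent who is risk neutral in one good. I then determine exactly how precise an agent's attitudes to risk in several goods can be, if she is to satisfy both axioms.

An example conveys the idea. A worker cares about leave and money. Write $(x,m)$ for a change of $x$ days of leave and $m$ units of money. She would pay up to $1$ unit for an extra day, and would give up a day for $4$ units or more. At prices in between she has no preference. So $(-1,3)$ and $(1,-2)$ are both incomparable with the status quo $(0,0)$. Yet a coin toss between them leaves her expected leave unchanged and raises her expected money. If we represent her by the utilities $m+rx$ with $1\le r\le 4$, they all favor the toss, and Negative Dominance fails.

Here is another way for her to reason. Of each outcome, she asks what is the most she would pay to have it in place of the status quo. For $(-1,3)$ the answer is $-1$, since she would need one more unit before accepting. For $(1,-2)$ it is again $-1$. She weakly prefers a lottery when the average of her answers is nonnegative. So she does not prefer this toss. She does prefer a toss between $(-1,3)$ and $(1,3)$, where the answers are $-1$ and $4$. When both options are risky, she pairs off their outcomes, probability for probability, and asks whether some pairing gives a nonnegative average. I call preferences of this form \emph{matching orders}. They respect Negative Dominance because an average cannot be positive unless one of its terms is. They are also transitive and satisfy Independence.

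The first main result, proposition \ref{representation}, says that the worker has no other option. Suppose she cares only about the expectation of money, respects stochastic dominance, and has continuous preferences. Then she satisfies Negative Dominance if and only if she follows this rule. The non-monetary features of outcomes can be anything at all, and no particular pattern of incomparability is assumed. Independence is not a premise of this result, but one of its consequences.

The rule has a cost. The worker is not risk neutral in leave. She prefers a gamble on leave to the status quo only if its expected gain is at least four times its expected loss. The second main result, proposition \ref{threshold}, says exactly how large this cost must be, and how it can be shared among the goods. Let $\rho_{ij}$ be the least amount of good $j$ that makes up for the loss of a unit of good $i$. Let $\lambda_i$ be a ratio of expected gain to expected loss which suffices to settle gambles on good $i$. Then Negative Dominance and Independence can both be satisfied if and only if
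\[
\rho_{i_1i_2}\rho_{i_2i_3}\cdots\rho_{i_pi_1}\le\lambda_{i_1}\lambda_{i_2}\cdots\lambda_{i_p}
\]
for every cycle of goods. Lederman's main impossibility result is the case of two goods with $\lambda_1=\lambda_2=1$. The general statement suggests a different moral from his. Negative Dominance requires an agent who is undecided about tradeoffs to be correspondingly undecided about risks, and if she is, it places no obstacle in the way of Independence.

Orders of the matching form have recently been studied as relaxations of stochastic dominance \citep{mullerwiesel,light}, and they have a relative in the ``deferentialism'' of \citet{hare}. What is new here is their derivation from Negative Dominance, and the exact boundary just described.

Section \ref{matching} gives the setup and introduces matching orders. Section \ref{rep} proves the representation theorem and compares it with the use of sets of utilities. Section \ref{limit} proves the result about cycles. Section \ref{literature} turns to related work. Appendix \ref{qualitative} gives a version of the representation theorem for an arbitrary set of outcomes, with no money.

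\section{Matching Orders}\label{matching}

\subsection{General Setup}\label{setup}

Let $O$ be a non-empty set of outcomes and $\Delta(O)$ the set of lotteries on $O$ with finite support. I identify an outcome $o$ with the lottery $\delta_o$ which yields it for sure. I write $f\alpha g$ for $\alpha f+(1-\alpha)g$, $f/g$ for $f\frac12 g$, and $\E_f u$ for $\sum_o f(o)u(o)$. A preference is a preorder $\succeq$ on $\Delta(O)$, with strict part $\succ$ and symmetric part $\sim$. A \emph{matching} (or coupling) of $f$ with $g$ is a lottery $\pi$ on $O\times O$ whose marginals are $f$ and $g$. The pairs in its support are \emph{matched}.

Four axioms make sense for any $O$.
\begin{description}
\item[Negative Dominance] Whenever $f\succ g$, there are $o$ in the support of $f$ and $o'$ in the support of $g$ with $o\succ o'$.
\item[Independence] For all $f,g,h$ and $\alpha\in(0,1)$, we have $f\succeq g$ just in case $f\alpha h\succeq g\alpha h$.
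\item[Continuity] Both $\{\alpha\mid f\succeq g\alpha h\}$ and $\{\alpha\mid g\alpha h\succeq f\}$ are closed in $[0,1]$, whatever $f,g,h$ may be.
\item[Stochastic Dominance] If some matching of $f$ with $g$ has $o\succeq o'$ for every matched pair $(o,o')$, then $f\succeq g$. If also $o\succ o'$ for some matched pair, then $f\succ g$.
\end{description}
These are Lederman's axioms, except that he states only the strict clause of the last.

Independence lets us do linear algebra with preferences. Let $V$ be the vector space of finitely supported real functions on $O$ which sum to zero. Write $\mu\pos\nu$ if $\mu-\nu=t(f-g)$ for some $t>0$ and some $f\succeq g$. Write $\mu\approx\nu$ if $\mu\pos\nu$ and $\nu\pos\mu$. The next lemma is standard \citep{shapley,dmo}.

\begin{lemma}\label{cone}
Assume Independence. Then $\{\mu\in V\mid\mu\pos0\}$ is a convex cone, and $f\succeq g$ if and only if $f-g\pos0$. If Continuity also holds, and $\mu,\nu\in V$ satisfy $\mu+\epsilon\nu\pos0$ for all $\epsilon\in(0,1]$, then $\mu\pos0$.
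\end{lemma}

\begin{proof}
If $f\succeq g$ and $f'\succeq g'$, then $f\alpha f'\succeq g\alpha f'\succeq g\alpha g'$. This gives convexity. Suppose $f-g=t(f'-g')$ with $t>0$ and $f'\succeq g'$. For $\alpha=1/(1+t)$ we have $f\alpha g'=g\alpha f'\succeq g\alpha g'$, so $f\succeq g$. For the last claim, choose a lottery $h$ and $\eta>0$ so that $g_0=h+\eta\mu$ and $g_1=h+\eta(\mu+\nu)$ are lotteries. Then $g_1\epsilon g_0\succeq h$ for all $\epsilon\in(0,1]$, and Continuity gives $g_0\succeq h$.
\end{proof}

In particular Independence implies Stochastic Dominance, since for any matching $\pi$ we have $f-g=\sum\pi(o,o')(\delta_o-\delta_{o'})$.

\subsection{Margins and Matchings}

Orthodox theory attaches a number to each outcome. The present theory attaches one to each ordered pair of outcomes, measuring how much the first is definitely better than the second.

\begin{definition}
A \emph{margin function} is a function $c:O\times O\to[-\infty,\infty)$ such that, for all $o,o',o''$,
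\[
c(o,o)=0\qquad\text{and}\qquad c(o,o'')\ge c(o,o')+c(o',o'').
\]
Extend it to lotteries by
\[
C(f,g)=\max_\pi\sum_{o,o'}\pi(o,o')\,c(o,o'),
\]
where $\pi$ ranges over matchings of $f$ with $g$, and $0\cdot(-\infty)=0$. The \emph{matching order} of $c$ is given by: $f\succeq g$ if and only if $C(f,g)\ge0$.
\end{definition}

The definition implies $c(o,o')+c(o',o)\le0$. Two outcomes are incomparable when both of their margins are negative. If $c(o,o')=u(o)-u(o')$, the matching order is expected utility theory. If $c$ is $0$ on the pairs in a given preorder and $-\infty$ elsewhere, it is stochastic dominance for that preorder.

For finite non-empty $F\subseteq O$, let $U_c(F)$ be the set of $u:F\to\R$ with $u(o)-u(o')\ge c(o,o')$ for all $o,o'\in F$. We need a finite form of Kantorovich duality \citep[ch.~5]{villani}.

\begin{lemma}\label{duality}
The set $U_c(F)$ is non-empty, and for $f,g$ supported in $F$,
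\[
C(f,g)=\inf_{u\in U_c(F)}\,(\E_fu-\E_gu).
\]
\end{lemma}

\begin{proof}
For any $\psi:F\to\R$, let $u_\psi(o)=\max_{o'\in F}\,[c(o,o')+\psi(o')]$. This is real-valued, and $u_\psi\ge\psi$ since $c(o,o)=0$. The inequality defining a margin function gives $u_\psi(o)\ge c(o,o')+u_\psi(o')$. So $u_\psi\in U_c(F)$.

Averaging over a matching shows that $C(f,g)\le\E_fu-\E_gu$ for every $u\in U_c(F)$. For the converse, note that $C(f,g)$ is the value of a linear program whose variables are the $\pi(o,o')$ with $c(o,o')$ finite. Its dual minimizes $\E_f\phi-\E_g\psi$ subject to $\phi(o)-\psi(o')\ge c(o,o')$ on $F\times F$. The dual is feasible, so the two values agree, with both equal to $-\infty$ if the first program is infeasible. Any feasible $(\phi,\psi)$ has $\psi\le u_\psi\le\phi$, and hence $\E_fu_\psi-\E_gu_\psi\le\E_f\phi-\E_g\psi$.
\end{proof}

\begin{proposition}\label{consistent}
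Every matching order is a preorder satisfying Negative Dominance, Independence, Continuity and Stochastic Dominance.
\end{proposition}

\begin{proof}
Apply lemma \ref{duality} with an $F$ containing all the supports in question. It gives $C(f,f)=0$ and $C(f,h)\ge C(f,g)+C(g,h)$, so we have a preorder. It gives $C(f\alpha h,g\alpha h)=\alpha C(f,g)$ for $\alpha\in(0,1)$, so Independence and Stochastic Dominance hold. It shows that $C(f,g\alpha h)$ and $C(g\alpha h,f)$ are infima of affine functions of $\alpha$, so Continuity holds.

Now suppose $f\succ g$, and let $\pi$ attain $C(f,g)\ge0$. If a matched pair has $c(o,o')>0$, then $c(o',o)<0$, so $o\succ o'$. Otherwise every matched pair has margin exactly $0$, and so $o\succeq o'$. They cannot all be indifferent, for then reversing $\pi$ would give $g\succeq f$. So again some matched pair has $o\succ o'$.
\end{proof}

\section{A Representation Theorem}\label{rep}

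\subsection{Negative Dominance and Money}

Throughout this section $O=X\times\R$, where $X$ is any non-empty set. I call the second coordinate ``money''. For $o=(x,m)$, write $o+t$ for $(x,m+t)$. Write $f+t$ for the result of adding $t$ to every outcome of $f$. There are two axioms about money.
\begin{description}
\item[Monotonicity] If $t>0$, then $o+t\succ o$.
\item[Money Neutrality] If $f$ and $g$ have the same marginal on $X$ and the same expected money, then $f\sim g$.
\end{description}
In the next subsection I derive Money Neutrality from Independence and ordinary risk neutrality. But it is instructive first to do without Independence.

\begin{proposition}\label{representation}
Let $O=X\times\R$. A preorder $\succeq$ on $\Delta(O)$ satisfies Monotonicity, Continuity, Stochastic Dominance, Money Neutrality and Negative Dominance if and only if it is the matching order of a margin function with
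\begin{equation}\label{shift}
c(o+s,o'+t)=c(o,o')+s-t .
\end{equation}
This margin function is unique. It is the agent's willingness to pay:
\begin{equation}\label{wtp}
c(o,o')=\sup\{t\mid o-t\succeq o'\},\qquad\text{where }\sup\emptyset=-\infty .
\end{equation}
\end{proposition}

The main idea is in the last step of the proof. Suppose no matching of $f$ with $g$ has a nonnegative average margin. Then we can move money around within each lottery, without making $f$ worse or $g$ better, until \emph{no} outcome of the first is as good as \emph{any} outcome of the second. Negative Dominance, which seemed to apply only to special pairs of lotteries, thus reaches every pair.

\begin{proof}
Suppose first that $\succeq$ is such a matching order. By \eqref{shift}, $o-t\succeq o'$ if and only if $t\le c(o,o')$. This gives \eqref{wtp} and Monotonicity. If $f$ and $g$ have the same marginal on $X$, they have a matching in which matched outcomes differ only in money. Its average margin is the difference in expected money. This gives Money Neutrality. The other axioms hold by proposition \ref{consistent}.

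Conversely, assume the five axioms, and define $c$ by \eqref{wtp}. Monotonicity and Stochastic Dominance give $f+t\succ f$ for all $f$ and all $t>0$.

\emph{Step 1: if $o\succeq o'$, then $o+t\succeq o'+t$ for every real $t$.} For $\epsilon\in(0,1)$, Money Neutrality and Stochastic Dominance give
\[
o+t\;\sim\;(o+t/\epsilon)\,\epsilon\,o\;\succeq\;(o+t/\epsilon)\,\epsilon\,o'\;\sim\;(o+t)\,\epsilon\,(o'+t).
\]
By Continuity the comparison of the two ends holds at $\epsilon=0$.

\emph{Step 2: $c$ is a margin function satisfying \eqref{shift}, and $o-t\succeq o'$ if and only if $t\le c(o,o')$.} By Monotonicity, $o-t\succeq o'$ for all $t<c(o,o')$. If $c(o,o')$ were $+\infty$, then for every $\epsilon\in(0,1)$ we would have
\[
o\,\epsilon\,o'\;\sim\;\Big(o-\frac1\epsilon\Big)\,\epsilon\,\Big(o'+\frac1{1-\epsilon}\Big)\;\succeq\;o'\,\epsilon\,\Big(o'+\frac1{1-\epsilon}\Big)\;\sim\;o'+1 .
\]
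Continuity would give $o'\succeq o'+1$, contrary to Monotonicity. If $t=c(o,o')$ is finite, then $(o-t+1)\,\alpha\,(o-t)\sim o-t+\alpha\succeq o'$ for all $\alpha\in(0,1]$. So $o-t\succeq o'$ by Continuity.

Monotonicity gives $c(o,o)=0$, and step 1 gives \eqref{shift}. Finally, if $o-s\succeq o'$ and $o'-t\succeq o''$, then $o-s-t\succeq o'-t\succeq o''$ by step 1. So $c(o,o'')\ge c(o,o')+c(o',o'')$.

\emph{Step 3: if $C(f,g)\ge0$, then $f\succeq g$.} Let $\pi$ attain $C(f,g)$. Every matched pair has a finite margin. Define $f'$ by drawing $(o,o')$ from $\pi$ and delivering $o-c(o,o')$. By Money Neutrality, $f'\sim f-C(f,g)$. By step 2 and Stochastic Dominance, $f'\succeq g$. So $f\succeq f-C(f,g)\succeq g$.

\emph{Step 4: if $f\succeq g$, then $C(f,g)\ge0$.} Suppose $f\succeq g$ but $C(f,g)<0$. Let $F$ be the union of the supports. By lemma \ref{duality} there is $u\in U_c(F)$ with $\E_fu<\E_gu$. Adding a constant, we may assume that $\E_gu=0$ and $\E_fu=-2\eta$, where $\eta>0$.

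Obtain $f'$ from $f$ by replacing each $o$ with $o-u(o)-\eta$. Obtain $g'$ from $g$ by replacing each $o'$ with $o'-u(o')$. By Money Neutrality,
\[
f'\sim f+\eta\succ f\succeq g\sim g' .
\]
But for all $o,o'\in F$,
\[
c\big(o-u(o)-\eta,\;o'-u(o')\big)=c(o,o')-u(o)+u(o')-\eta\le-\eta<0 .
\]
So no outcome of $f'$ is even weakly preferred to an outcome of $g'$. This contradicts Negative Dominance.
\end{proof}

\begin{remark}\label{weak}
Negative Dominance entered only in step 4, and only in a weaker form: if $f\succ g$, then some outcome of $f$ is \emph{weakly} preferred to some outcome of $g$. Given the other four axioms, the two forms are therefore equivalent.
\end{remark}

Call a preorder on $X\times\R$ \emph{quasilinear} if it satisfies Monotonicity, is invariant under adding the same amount of money to both sides, and makes each set $\{t\mid o-t\succeq o'\}$ closed and bounded above. These are just the conditions under which \eqref{wtp} is a margin function that satisfies \eqref{shift} and reproduces the preorder. So we have:

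\begin{corollary}\label{unique}
Every quasilinear preorder on outcomes, however incomplete, has exactly one extension to lotteries which satisfies Continuity, Stochastic Dominance, Money Neutrality and Negative Dominance. That extension satisfies Independence.
\end{corollary}

The extension is also as decisive as it could be. Step 4 used only the order on outcomes, Money Neutrality, the strict preference $f+\eta\succ f$, and Negative Dominance. So any preorder which keeps the weak and strict preferences of the matching order, agrees with it on outcomes, and adds even one further comparison must violate Negative Dominance.

\subsection{Unidimensional Expectations and Independence}

Lederman's axiom of Unidimensional Expectations says that a lottery in which only one good varies is indifferent to its expectation. Consider its restriction to a single good, together with a mild condition on outcomes.
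\begin{description}
\item[Expectations in Money] If all outcomes of $f$ have the same first coordinate $x$, and $f$ has expected money $m$, then $f\sim(x,m)$.
\item[Common Bound] For all $x,y\in X$ there are $z\in X$ and $K\in\R$ such that, for every $m$, both $(z,m+K)\succeq(x,m)$ and $(z,m+K)\succeq(y,m)$.
\end{description}
When $O=\R^n$, Common Bound follows from the Pareto principle that $o\succeq o'$ whenever $o\ge o'$ in every coordinate. Just take $K=0$ and let $z$ be the coordinatewise maximum of $x$ and $y$.

\begin{lemma}\label{neutral}
Independence, Continuity, Expectations in Money and Common Bound imply Money Neutrality.
\end{lemma}

\begin{proof}
Let $d_x=\delta_{(x,1)}-\delta_{(x,0)}$. One of the three numbers $0,1,m$ is an average of the other two. So Expectations in Money gives $\delta_{(x,m)}-\delta_{(x,0)}\approx m\,d_x$ for every $m$.

Given $x$ and $y$, take $z$ and $K$ from Common Bound, and let $\nu=\delta_{(z,K)}-\delta_{(x,0)}$. Then $\nu+m(d_z-d_x)\pos0$ for all $m$. Setting $m=\pm1/\epsilon$, we get $\pm(d_z-d_x)+\epsilon\nu\pos0$ for all $\epsilon>0$. By lemma \ref{cone}, $d_z\approx d_x$. Likewise $d_z\approx d_y$, so $d_x\approx d_y$. It follows that if $f$ and $g$ have the same marginal on $X$, then $f-g\approx t\,d_x$, where $t$ is the difference in expected money and $x$ is arbitrary. If $t=0$, then $f\sim g$.
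\end{proof}

Combining the lemma with propositions \ref{consistent} and \ref{representation} gives the form of the theorem which speaks most directly to Lederman's.

\begin{proposition}\label{withindependence}
Let $O=X\times\R$, and assume Monotonicity and Common Bound. Then $\succeq$ satisfies Independence, Continuity, Expectations in Money and Negative Dominance if and only if it is the matching order of a margin function satisfying \eqref{shift}.
\end{proposition}

The good in question need not literally be money, nor be valued linearly in its natural units. It is enough that the agent has a von Neumann--Morgenstern utility for it which is the same for every $x$ and takes all real values. We can then measure the good by that utility.

In the two models of outcomes which Lederman considers, the resulting theory has a closed form. Let $O=\R^2$, and let $F$ and $G$ be the distribution functions of the first coordinate under $f$ and $g$. Under the Pareto order, $c((x,m),(x',m'))$ is $m-m'$ if $x\ge x'$, and $-\infty$ otherwise. So $f\succeq g$ exactly when $F\le G$ and $f$ has at least as much expected money as $g$. Under his ``Lines'', the agent buys the first good at prices up to some $\underline r>0$ and sells it at prices from some $\overline r>\underline r$. Writing $t^+$ for $\max(t,0)$, her margin is
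\[
m-m'+\underline r\,(x-x')-(\overline r-\underline r)(x'-x)^+ .
\]
The average of $(x'-x)^+$ under a matching is $\int\Pr(x\le t<x')\,dt$. This is at least $\int(F-G)^+$, with equality when outcomes are matched by quantiles of the first good. So $f\succeq g$ exactly when
\[
\E_fm-\E_gm+\underline r\int(G-F)^+\;\ge\;\overline r\int(F-G)^+ .
\]

\begin{remark}
Lemma \ref{neutral} also refutes Conjecture 3.2 of \citet{lederman}. On $\R^2$, assume Pareto, Independence, Continuity, and Unidimensional Expectations for both goods. By the lemma we may replace the second coordinate of any lottery by its mean, and we may then do the same for the first. So every lottery is indifferent to its expectation.
\end{remark}

\subsection{Comparison to Sets of Utilities}\label{sets}

The theorem tells us just what the standard approach is missing. Call $u:O\to\R$ \emph{quasilinear} if $u(o+t)=u(o)+t$. Say that $u$ \emph{respects} $\succeq$ if $f\succeq g$ implies $\E_fu\ge\E_gu$.

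\begin{proposition}\label{lattice}
Let $U$ be a non-empty set of quasilinear functions, and suppose that $f\succeq g$ if and only if $\E_fu\ge\E_gu$ for all $u\in U$. Let $U^*$ be the set of all quasilinear functions which respect $\succeq$. Then Negative Dominance holds if and only if $U^*$ is closed under pointwise maxima and minima of pairs.
\end{proposition}

\begin{proof}
The other four axioms of proposition \ref{representation} hold. If Negative Dominance does too, then $\succeq$ is the matching order of \eqref{wtp}. Every $u\in U^*$ satisfies $u(o)\ge c(o,o')+u(o')$ for all $o,o'$, by step 2. Conversely, a function satisfying these inequalities is quasilinear by \eqref{shift}, and respects $\succeq$ by lemma \ref{duality}. The inequalities are preserved by maxima and minima.

Now suppose $U^*$ is closed under maxima and minima. Let $f$ and $g$ have supports $A$ and $B$, and suppose no member of $A$ is weakly preferred to a member of $B$. Since $U^*$ contains $U$ and is closed under adding constants, for each $a\in A$ and $b\in B$ there is $u_{ab}\in U^*$ with $u_{ab}(a)<0<u_{ab}(b)$. The function $\max_b\min_au_{ab}$ belongs to $U^*$. It is negative on $A$ and positive on $B$, so $f\not\succeq g$. By remark \ref{weak}, Negative Dominance holds.
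\end{proof}

There is accordingly a canonical repair for any such $U$. Its margin function is $c(o,o')=\inf_{u\in U}[u(o)-u(o')]$. The standard theory and the repaired one ask, respectively, whether
\[
\inf_{u\in U}\;\E_\pi\big[u(o)-u(o')\big]\ge0
\qquad\text{and whether}\qquad
\max_\pi\;\E_\pi\Big[\inf_{u\in U}\big(u(o)-u(o')\big)\Big]\ge0 ,
\]
where on the left the choice of matching makes no difference. The two agree about outcomes. The difference is that the standard theory holds one utility fixed across all the ways a lottery might turn out. In our example, it makes the worker value leave at the same rate whether she wins a day or loses one. That is how a preference for the toss arose from no preference for its outcomes.

\section{The Limits of Precision}\label{limit}

\subsection{Exchange Rates and Attitudes to Risk}

We have seen that one good can always be treated with risk neutrality. To see what more is possible, let $O=\R^n$, with unit vectors $e_1,\dots,e_n$. Fix a non-empty convex cone $W$ of vectors with strictly positive coordinates.
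\begin{description}
\item[Weights] For outcomes, $o\succeq o'$ if and only if $w\cdot o\ge w\cdot o'$ for all $w\in W$.
\end{description}
If $W$ contains all strictly positive vectors, this is the Pareto order. If $n=2$ and $W$ is generated by $(l,1)$ and $(l',1)$, with $l>l'>0$, it is Lines. Define
\[
\rho_{ij}=\sup_{w\in W}\frac{w_i}{w_j}\in(0,\infty].
\]
Then $\theta e_j\succeq e_i$ if and only if $\theta\ge\rho_{ij}$. The product $\rho_{ij}\rho_{ji}$ is at least $1$, and equals $1$ just when the agent has an exact exchange rate between $i$ and $j$.

Next, fix $\lambda=(\lambda_1,\dots,\lambda_n)\in[1,\infty]^n$. A \emph{gamble on good $i$ at $o$} is a lottery whose outcomes have the form $o+te_i$. Its \emph{expected gain} and \emph{expected loss} are the expectations of $t^+$ and of $(-t)^+$.
\begin{description}
\item[$\lambda$-Expectations] Let $\lambda_i<\infty$, and let $f$ be a gamble on good $i$ at $o$. If its expected gain is at least $\lambda_i$ times its expected loss, then $f\succeq o$. If its expected loss is at least $\lambda_i$ times its expected gain, then $o\succeq f$.
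\end{description}
This is the criterion of \citet{leshno} for comparing a gamble with a sure thing. When $\lambda_i=1$ it amounts to risk neutrality in good $i$. Larger values allow a band of gambles on which the agent is undecided, and $\lambda_i=\infty$ imposes no requirement.

\begin{proposition}\label{threshold}
Let $O=\R^n$, and fix $W$ and $\lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] Weights, $\lambda$-Expectations, Independence and Negative Dominance are consistent.
\item[(b)] Some matching order satisfies Weights and $\lambda$-Expectations.
\item[(c)] For all $p\ge2$ and all distinct goods $i_0,\dots,i_{p-1}$ whose $\lambda$'s are finite,
\begin{equation}\label{cycle}
\rho_{i_0i_1}\rho_{i_1i_2}\cdots\rho_{i_{p-1}i_0}\le\lambda_{i_0}\lambda_{i_1}\cdots\lambda_{i_{p-1}} .
\end{equation}
\end{enumerate}
\end{proposition}

Note that (a) does not mention Continuity, or any form of representation. If any theory at all meets its four conditions, a matching order does.

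The hard direction is from (a) to (c). The axiom lets us trade a gain against a loss only along a single line. To compare different lines we use losses so large that the distance between the lines hardly matters. We then go around the cycle many times, on ever larger scales. Each circuit multiplies an advantage by a fixed factor, while the change of scale has to be paid for only once, at the end.

\begin{proof}
Proposition \ref{consistent} shows that (b) implies (a).

\emph{(c) implies (b).} Let $I$ be the set of goods with $\lambda_i<\infty$. For distinct $i,j\in I$, let $A_{ij}=\rho_{ij}/\lambda_i$. These numbers are positive, and they are finite by the case $p=2$ of \eqref{cycle}. For $i\in I$, let $a_i$ be the largest product $A_{ij_1}A_{j_1j_2}\cdots A_{j_{k-1}j_k}$ along a path in $I$ starting from $i$, where the empty path has product $1$. By \eqref{cycle}, deleting a cycle from a path never lowers its product, so the maximum exists. By construction $a_i\ge A_{ij}a_j$. Since also $\rho_{ii}=1\le\lambda_i$, we have
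\begin{equation}\label{scales}
\rho_{ij}\,a_j\le\lambda_i\,a_i\qquad\text{for all }i,j\in I.
\end{equation}
Let
\[
S=\{w\in W\mid a_i\le w_i\le\lambda_ia_i\text{ for all }i\in I\},\qquad c(o,o')=\inf_{w\in S}\,w\cdot(o-o').
\]
Every $w\in W$ has a positive multiple in $S$. This is trivial if $I$ is empty. Otherwise, scale $w$ so that the minimum of $w_j/a_j$ over $I$ is $1$, and let $j$ attain it. Then $a_i\le w_i\le\rho_{ij}a_j\le\lambda_ia_i$ for all $i\in I$.

So $S$ is non-empty, $c$ is a margin function, and its matching order satisfies Weights. For $i\in I$, the margin of $o+te_i$ over $o$ is at least $a_it^+-\lambda_ia_i(-t)^+$. The margin of $o$ over $o+te_i$ is at least $a_i(-t)^+-\lambda_ia_it^+$. Taking expectations gives $\lambda$-Expectations.

\emph{(a) implies (c).} Suppose that Weights, $\lambda$-Expectations and Independence hold, and that some cycle violates \eqref{cycle}. We construct a lottery which is strictly preferred to the origin $0$, although none of its outcomes is weakly preferred to $0$.

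Extend the cycle periodically, so that $i_{t+p}=i_t$. Choose numbers $\theta_t$, also of period $p$, with $0<\theta_t<\rho_{i_ti_{t+1}}$, and large enough that the numbers $r_t=\theta_t/\lambda_{i_{t+1}}$ satisfy $r_0\cdots r_{p-1}>1$. Choose $N>1$ so large that the numbers
\[
q_t=\frac{r_t}{1+r_t/N}
\]
still satisfy $q_0\cdots q_{p-1}>1$. For $t\ge0$ define the outcomes
\[
z_t=-N^te_{i_t},\qquad y_t=z_t+\theta_tN^te_{i_{t+1}} .
\]
Since $\theta_t<\rho_{i_ti_{t+1}}$, we have $y_t\not\succeq0$. Write $[o]$ for $\delta_o-\delta_0\in V$, and let $\mu_t=-[z_t]/N^t$. We use lemma \ref{cone} freely.

Consider the gamble on good $i_{t+1}$ at $z_t$ which yields $y_t$ or $z_t+z_{t+1}$, with probabilities in the ratio $1:r_t/N$. Its expected gain and loss are in the ratio $\theta_tN^t:r_tN^t$, which is $\lambda_{i_{t+1}}:1$. So it is weakly preferred to $z_t$. That is,
\[
[y_t]+\frac{r_t}N\,[z_t+z_{t+1}]\;\pos\;\Big(1+\frac{r_t}N\Big)[z_t].
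\]
By Weights, $[z_{t+1}]\pos[z_t+z_{t+1}]$. Substituting, and multiplying by $\gamma_t=N^{-t}(1+r_t/N)^{-1}$, we get
\[
\gamma_t[y_t]\;\pos\;q_t\mu_{t+1}-\mu_t .
\]
Let $Q_t=q_0\cdots q_{t-1}$, with $Q_0=1$. Choose a positive multiple $T$ of $p$ with $Q_T>\lambda_{i_0}$. Multiplying the last inequality by $Q_t$ and summing, the right side telescopes:
\begin{equation}\label{telescope}
\sum_{t<T}Q_t\gamma_t[y_t]\;\pos\;Q_T\mu_T-\mu_0 .
\end{equation}

It remains to compare $\mu_T$ with $\mu_0$. Write $L=N^T$, so that $z_T=Lz_0$. Consider the gamble on good $i_0$ at $z_0$ which yields $0$ or $z_T$, with probabilities in the ratio $1:\lambda_{i_0}/(L-1)$. Its expected loss is $\lambda_{i_0}$ times its expected gain, so $z_0$ is weakly preferred to it. That is,
\[
\Big(1+\frac{\lambda_{i_0}}{L-1}\Big)[z_0]\;\pos\;\frac{\lambda_{i_0}}{L-1}\,[z_T].
\]
Since $0\succ z_0$, we have $\mu_0\pos0$. Rearranging, and using $\lambda_{i_0}\ge1$,
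\[
\mu_T\;\pos\;\frac{L-1+\lambda_{i_0}}{\lambda_{i_0}L}\,\mu_0\;\pos\;\frac1{\lambda_{i_0}}\,\mu_0 .
\]

Now let $f$ give $y_t$ probability proportional to $Q_t\gamma_t$, for $t<T$. By \eqref{telescope}, $f-\delta_0\pos\kappa\mu_0$ for some $\kappa>0$. So $f\succeq0$. If also $0\succeq f$, then $0\pos\mu_0$, which says that $z_0\succeq0$, and this is false. So $f\succ0$, and Negative Dominance fails.
\end{proof}

\subsection{Some Consequences}

Reading off \eqref{cycle} in special cases gives the following.

\begin{corollary}
Assume Weights, and consider theories which satisfy Independence and Negative Dominance.
\begin{enumerate}
\item[(i)] Such a theory can be risk neutral in every good in a set $I$ if and only if there is an exact exchange rate between any two goods in $I$.
\item[(ii)] Under the Pareto order, such a theory can satisfy $\lambda$-Expectations if and only if at most one $\lambda_i$ is finite.
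\item[(iii)] Under Lines, such a theory can satisfy $\lambda$-Expectations if and only if $\lambda_1\lambda_2\ge l/l'$.
\end{enumerate}
\end{corollary}

For (i), cycles of length two force the rates to be exact, and exact rates multiply to $1$ around any cycle. For (iii), $\rho_{12}=l$ and $\rho_{21}=1/l'$. Our worker has $l/l'=4$. She may be risk neutral in money and have $\lambda_i=4$ for leave, or the reverse, or she may have $\lambda_i=2$ for both. She cannot make the product any smaller.

With more goods it is not enough to check pairs. Let $W$ be generated by $(16,1,4)$, $(4,16,1)$ and $(1,4,16)$. Then $\rho_{12}=\rho_{23}=\rho_{31}=16$, while the three reverse rates are $4$. If all the $\lambda_i$ are equal, each pair of goods demands only $\lambda_i\ge8$. The three together demand $\lambda_i\ge16$.

\begin{remark}
Lederman says that a preference satisfies \emph{$k$-incomparability} if, roughly, an even gamble on one good with spread $s$ is strictly ranked against points at least $s/k$ from its mean, and is incomparable with nearer ones. His Remark 2.5 asks whether Lines and $k$-incomparability can be part of a general theory with Independence and Negative Dominance. They can, whenever $k>2$ and
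\[
\frac{l}{l'}\le\Big(\frac{k+2}{k-2}\Big)^2 .
\]
Let $\lambda_1=\lambda_2=(k+2)/(k-2)$. The vector $a=(\sqrt{ll'},1)$ satisfies \eqref{scales}, so we may use it to define $S$. Both $a$ and $\lambda_1a$ lie in $S$, so the conditions in $\lambda$-Expectations are necessary for preference as well as sufficient. At a point $t$ below the mean, with $0\le t\le s/2$, gain and loss are in the ratio $(s/2+t):(s/2-t)$. This is at least $\lambda_1$ exactly when $t\ge s/k$. Points above the mean are symmetric. His sample values ($k=4$, $l/l'=16$) lie outside this range. Proposition \ref{threshold} does not decide them, since $k$-incomparability concerns only even odds.
\end{remark}

\begin{remark}\label{innocent}
The boundary stays where it is if we drop Independence and instead state the agent's attitudes in the style of Money Neutrality. Suppose that $f\succeq g$ whenever, for some $i$ with $\lambda_i<\infty$, they have a matching whose pairs differ only in good $i$, with expected gain at least $\lambda_i$ times expected loss. The orders constructed above have this property.

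Conversely, suppose a cycle violates \eqref{cycle}. Take $\theta_t$ and $r_t$ as above, and let $s_0=1$ and $s_{t+1}=r_ts_t$, so that $s_p>s_0$. Start with the outcome $\epsilon e_1\succ0$ in each of $p$ equally likely states. For $t=0,\dots,p-1$ in turn, add $\theta_ts_t$ of good $i_{t+1}$ in state $t$, and remove $s_{t+1}$ of it in state $t+1$; at the last step, remove $s_0$ in state $0$ instead. Each step is a weak improvement. State $t$ ends with $\epsilon e_1+s_t(\theta_te_{i_{t+1}}-e_{i_t})$, which for small $\epsilon$ is not weakly preferred to $0$. So Negative Dominance fails.
\end{remark}

\section{Related Work}\label{literature}

The axiom of Negative Dominance, the multidimensional setting, and the questions pursued here all come from \citet{lederman}. His impossibility results concern agents whose attitudes to risk are constrained in at least two goods, so they are compatible with section \ref{rep}. He also observes (Proposition 3.3) that the set of all increasing utilities avoids the conflict, but that theory makes no comparisons beyond stochastic dominance. His own positive theory keeps risk neutrality in every good, and is not a matching order. \citet{tls} use a version of Negative Dominance, together with a principle about what is good for individuals, to argue against incomparability. I have not considered principles of that kind. \citet{manzini} give a representation using a stronger ``sure thing'' axiom for incomparability. As Lederman explains, that axiom conflicts with Stochastic Dominance on rich domains.

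The closest formal antecedents are in the literature on almost stochastic dominance, which begins with \citet{leshno}. \citet{mstw} study multivariate orders defined by bounds on marginal utilities, and characterize them by compensated transfers like those in remark \ref{innocent}. \citet{mullerwiesel} and \citet{light} characterize these and more general orders by optimal transport, and prove transitivity and a dual representation by utilities. Their orders are matching orders in my sense. So I claim no novelty for the form of the rule, or for lemma \ref{duality}. Their aim is to relax and to test stochastic dominance. To my knowledge it has not been observed that Negative Dominance characterizes the rule, nor has the necessity of \eqref{cycle}. The passage from \eqref{cycle} to \eqref{scales} is a standard argument in max-algebra \citep{butkovic}. A connection between couplings and cones of functions closed under minima, related to proposition \ref{lattice}, is developed by \citet{yang}.

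In philosophy, \citet{hare} contrasts two theories for incomplete preferences. ``Prospectism'' attends only to the probabilities of outcomes. ``Deferentialism'' normalizes a set of utilities and compares two acts state by state, allowing the utility to vary with the state. The idea of moving the infimum inside the expectation, as in section \ref{sets}, is thus his. Deferentialism uses the pairing of outcomes which the states happen to supply, and for that reason it can fail to respect stochastic dominance. A matching order uses the best available pairing. Proposition \ref{representation} shows that this combination of Hare's two ideas is forced on an agent who attends only to probabilities and satisfies the five axioms.

\section{Conclusion}

Negative Dominance looks like a very weak requirement. But for an agent who is risk neutral in one good, it completes the standard axioms in such a way that her preferences over outcomes settle all her preferences over lotteries. The theory it selects has a simple form and satisfies Independence. What Negative Dominance excludes, given Independence, is a combination of imprecise exchange rates with attitudes to risk that are too precise, and inequality \eqref{cycle} says how precise is too precise. I have not classified all the preorders which satisfy both axioms when no good can serve as money. And anyone who insists on risk neutrality in two goods without an exact exchange rate must still give up one of them. But a defender of incompleteness who is willing to be incomplete about risk as well can keep both.

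\begin{appendices}

\section{Qualitative Setting}\label{qualitative}

Money served only as a scale on which margins could be measured. An agent who satisfies Independence is automatically risk neutral in the probability of a prize, a fact long used by experimenters \citep{roth}. This allows us to state the representation theorem for an arbitrary set $O$.

Fix two outcomes $a\succ b$. A \emph{ticket} is a lottery supported in $\{a,b\}$. For $\epsilon\in(0,1]$, an \emph{$\epsilon$-package} is a lottery $o\,\epsilon\,r$, where $o$ is an outcome and $r$ is a ticket. The following axiom asks the agent to treat packages as Negative Dominance asks her to treat outcomes. The case $\epsilon=1$ is Negative Dominance itself.
\begin{description}
\item[Negative Dominance for Packages] For every $\epsilon\in(0,1]$, if a mixture of $\epsilon$-packages $f_1,\dots,f_k$ is strictly preferred to a mixture of $\epsilon$-packages $g_1,\dots,g_l$, then $f_i\succ g_j$ for some $i$ and $j$.
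\end{description}

\begin{proposition}
Let $O$ be any set, and let $\succeq$ be a preorder on $\Delta(O)$ with $a\succ b$. Then $\succeq$ satisfies Independence, Continuity and Negative Dominance for Packages if and only if it is the matching order of a margin function with $c(a,b)=1$ and $c(b,a)=-1$. This margin function is unique.
\end{proposition}

\begin{proof}
Assume the axioms, and let $d=\delta_a-\delta_b$. Define $\Phi(o,m)=\delta_o+md$, and extend $\Phi$ linearly to $\Delta(O\times\R)$. Define $f\succeq^*g$ to mean $\Phi(f)\pos\Phi(g)$. By lemma \ref{cone}, $\succeq^*$ is a preorder which agrees with $\succeq$ on $\Delta(O\times\{0\})$. It satisfies Independence, hence Stochastic Dominance, and it satisfies Money Neutrality. It satisfies Monotonicity because $a\succ b$. It satisfies Continuity because each set $\{\alpha\in[0,1]\mid\mu+\alpha\nu\pos0\}$ is an interval, which is closed by the same lemma.

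Suppose $f\succ^*g$. Choose $\epsilon\in(0,1)$ so small that $r_m=a/b+\frac{\epsilon m}{1-\epsilon}\,d$ is a ticket for every amount $m$ occurring in $f$ or $g$. The package $o\,\epsilon\,r_m$ equals $\epsilon\,\Phi(o,m)+(1-\epsilon)(a/b)$. So replacing each $(o,m)$ by this package turns $\succeq^*$ into $\succeq$, both for outcomes and for their mixtures. Negative Dominance for Packages therefore gives Negative Dominance for $\succeq^*$.

By proposition \ref{representation}, $\succeq^*$ is the matching order of some $c^*$ satisfying \eqref{shift}. So $\succeq$ is the matching order of $c(o,o')=c^*((o,0),(o',0))$. Since $(a,0)\sim^*(b,1)$, both margins between these outcomes are zero. Hence $c(a,b)=1$ and $c(b,a)=-1$.

Conversely, let $\succeq$ be the matching order of such a $c$. Independence and Continuity hold by proposition \ref{consistent}. Define a margin function on $O\times\R$ by $c^*((o,m),(o',m'))=c(o,o')+m-m'$. Associate with each package $o\,\epsilon\,r$ the pair $(o,\frac{1-\epsilon}\epsilon r(a))$. Let $f$ and $g$ be mixtures of $\epsilon$-packages, and $f^*$ and $g^*$ the corresponding mixtures of pairs. If $F$ contains $a$ and $b$, every $u\in U_c(F)$ has $u(a)-u(b)=1$. So lemma \ref{duality} gives $C(f,g)=\epsilon\,C^*(f^*,g^*)$. Negative Dominance for the matching order of $c^*$ now gives Negative Dominance for Packages.

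Finally, the same identity shows that $o\,\epsilon\,r\succeq o'\,\epsilon\,r'$ if and only if $c(o,o')\ge\frac{1-\epsilon}\epsilon\,(r'(a)-r(a))$. The right side takes every real value as $\epsilon$, $r$ and $r'$ vary, so $\succeq$ determines $c$.
\end{proof}

\end{appendices}

\end{document}
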